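\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Normality of 3K by exchanges]{Normality of the Kimura 3-parameter model by an exchange argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vodi\v{c}ka proved that the varieties of the Kimura 3-parameter model are projectively normal. We give a short, self-contained proof, which does not rely on the facet description of the associated polytopes and recovers their defining inequalities as a by-product.
\end{abstract}

\maketitle

\section{Introduction}

A phylogenetic model describes how a character, such as a nucleotide, mutates along the edges of a tree. The distributions which it produces on the leaves sweep out an algebraic variety. For a group-based model this variety is toric, so its geometry is encoded in a lattice polytope.

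This article concerns the 3-Kimura model \cite{Kim}, whose group is $\mathbb Z_2\times\mathbb Z_2$. Micha{\l}ek conjectured that its polytopes are normal \cite[Conjecture 9.5]{Mic13}, and Vodi\v{c}ka proved this \cite[Theorem 14]{Vod}. The property is special to small groups: it fails for every abelian group of even order at least $6$ \cite{DV}.

Vodi\v{c}ka's proof is the only earlier one we know. It subtracts a carefully chosen vertex from a lattice point of the $k$-th dilate of the polytope, and checks facet by facet that the remainder lies in the $(k-1)$-st dilate. This takes seven lemmas and six propositions, on top of the facet description from \cite{MRV}. Our proof writes the lattice point as a table of group elements and minimizes the number of rows with non-zero sum. This has two advantages.

\begin{itemize}
\item The argument handles three rows at a time and is the same for all dilations and all numbers of leaves. There are no base cases, normal forms or estimates for different kinds of facets.
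\item We never have to certify that a point lies in the polytope. Hence we need only the easy fact that certain inequalities are valid, and not the theorem that they suffice.
\end{itemize}

No earlier result is invoked in the proof, but its setting and several of its ideas come from the following works.

\begin{itemize}
\item \emph{Toric structure and claw trees.} The passage from the model to a polytope is described in \cite{SS,Mic11}. By \cite[Lemma 5.1]{Mic11}, it is enough to prove normality for claw trees, that is, trees with one inner vertex. We recall the reason in Remark~\ref{trees}.
\item \emph{Tables and exchanges.} Tables of group elements are a standard tool for studying phylogenetic invariants \cite{SS}. The closest technique to ours is that of Micha{\l}ek and Ventura \cite{MV}, who bound the degrees of the invariants of the 3-Kimura model. They exchange entries between rows, use Hamming distances and quotients of order two, and find useful rows by averaging, as we do in Lemma~\ref{far}. Their rows always sum to zero, whereas ours may have any sum.
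\item \emph{Parity inequalities.} The inequalities \eqref{ineq} below are those of Mauhar, Rusinko and Vernon \cite{MRV}, written in terms of distances. They come from the inequalities for the group $\mathbb Z_2$, see \cite{BW}.
\end{itemize}

\section{The polytope of the 3-Kimura model}

Write $G=\mathbb Z_2\times\mathbb Z_2=\{0,\alpha,\beta,\gamma\}$, where the three non-zero elements may be named in any order. The \emph{sum} of $a=(a_1,\dots,a_n)\in G^n$ is $s(a)=a_1+\dots+a_n$, and $a$ is a \emph{flow} if $s(a)=0$. As in \cite{Vod}, points $x\in\mathbb R^{4n}$ have coordinates $x^j_h$ with $1\le j\le n$ and $h\in G$. Let $v(a)$ be the point with $v(a)^j_h=1$ if $h=a_j$ and $v(a)^j_h=0$ otherwise.

\begin{defin}
The polytope $P_n$ of the claw tree with $n$ leaves is the convex hull of the points $v(f)$, where $f\in G^n$ is a flow. These points are its vertices, and $L_n$ is the lattice they generate. The polytope is \emph{normal} if, for every $k\ge1$, each point of $kP_n\cap L_n$ is a sum of $k$ vertices.
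\end{defin}

For $g\in G\setminus\{0\}$, let $\equiv_g$ denote congruence modulo the subgroup $\{0,g\}$. For tuples it is meant entry by entry, so $a\equiv_g b$ implies $s(a)\equiv_g s(b)$. Note that elements congruent modulo both $\beta$ and $\gamma$ are equal. For $a,c\in G^n$ and $x\in\mathbb R^{4n}$ put
$$d_g(a,c)=|\{j: a_j\not\equiv_g c_j\}|,\qquad S_g(x,a)=\sum_{j=1}^n\ \sum_{h\not\equiv_g a_j}x^j_h.$$
Then $S_g(x,a)$ is linear in $x$, and $S_g(v(c),a)=d_g(a,c)$.

Every $x\in kP_n\cap L_n$ satisfies the following two conditions:
\begin{equation}\label{lat}
x\in\mathbb Z^{4n}_{\ge0},\qquad \sum_{h\in G}x^j_h=k\ \text{ for all }j,\qquad \sum_{j,h}x^j_h\,h=0\ \text{ in }G;
\end{equation}
\begin{equation}\label{ineq}
S_g(x,a)\ge k\quad\text{for all }g\ne0\text{ and }a\in G^n\text{ with }s(a)\not\equiv_g0.
\end{equation}
Condition \eqref{lat} is immediate from the definitions of $P_n$ and $L_n$. For \eqref{ineq}, observe that no flow $f$ satisfies $f\equiv_g a$, since $s(a)\not\equiv_g 0$. Thus $S_g(v(f),a)=d_g(a,f)\ge1$ at every vertex of $P_n$, and \eqref{ineq} follows by linearity.

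From now on, $k\ge 1$ and $x$ is any fixed point satisfying \eqref{lat} and \eqref{ineq}.

\section{Tables and exchanges}

\begin{defin}
A \emph{table} is a $k\times n$ matrix over $G$ whose $j$-th column contains each $h\in G$ exactly $x^j_h$ times. A row is \emph{bad} if it is not a flow. A table is \emph{optimal} if no table has fewer bad rows.
\end{defin}

By \eqref{lat}, tables exist and the entries of a table add up to $0$. In particular, no table has exactly one bad row. Moreover $x=\sum_c v(c)$, where $c$ runs over the $k$ rows of any table. Our task is therefore to find a table with no bad rows.

By two rows we always mean rows in different positions, which may be equal as tuples. Given two rows $a,c$ and a set $I$ of columns, the \emph{exchange on $I$} swaps $a_j$ with $c_j$ for all $j\in I$. It yields another table, and it adds $\sum_{j\in I}(a_j+c_j)$ to the sum of each of the two rows.

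\section{Preliminary results}

\begin{lem}\label{far}
Let $g\neq0$ and let $a$ be a row of a table with $s(a)\not\equiv_g0$. Then the table has a row $c$ with $d_g(a,c)\ge2$.
\end{lem}

\begin{proof}
Summing over the $k$ rows gives $\sum_c d_g(a,c)=S_g(x,a)\ge k$ by \eqref{ineq}. The row $a$ contributes $0$, so some other row contributes at least $2$.
\end{proof}

\begin{lem}\label{close}
Let $a,b$ be two bad rows of an optimal table. Then $a\equiv_g b$ for some $g\notin\{0,s(a)\}$.
\end{lem}

\begin{proof}
Let $D$ be the subgroup generated by the elements $a_j+b_j$. If $s(a)\in D$, then $s(a)=\sum_{j\in I}(a_j+b_j)$ for some set $I$. The exchange on $I$ changes only these two bad rows and turns $a$ into a flow, contradicting optimality. Hence $s(a)\notin D$, so $D\subseteq\{0,g\}$ for some $g\notin\{0,s(a)\}$.
\end{proof}

\section{The proof}

\subsection{Idea of the proof}
By Lemma~\ref{close}, two bad rows $a,b$ of an optimal table are congruent, say modulo $\beta$. Lemma~\ref{far} provides a row $c$ which is far from both modulo $\beta$. An exchange moves the non-zero sum of $a$ to $c$. The new bad row still differs from $b$ modulo $\beta$, so it must agree with $b$ modulo $\gamma$. Doing the same with $a$ and $b$ interchanged will give a contradiction.

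\subsection{Moving a non-zero sum}

\begin{prop}\label{move}
Let $a,b$ be two bad rows of an optimal table, with $s(a)=\alpha$ and $a\equiv_\beta b$. Let $c$ be a row with $d_\beta(a,c)\ge2$. Then some exchange between $a$ and $c$ gives an optimal table in which $c$ has become a row $c'$ with
$$s(c')=\alpha,\qquad c'\not\equiv_\beta b,\qquad c'\equiv_\gamma b.$$
\end{prop}

\begin{proof}
Since $c\not\equiv_\beta a$, the row $c$ is neither $a$ nor $b$. Take a smallest set $I$ of columns, possibly empty, such that
$$\sum_{j\in I}(a_j+c_j)=s(a)+s(c).$$
It exists because the set of all columns satisfies this equation. The exchange on $I$ interchanges the sums of $a$ and $c$. So the new table is optimal and $s(c')=\alpha$.

By minimality, the elements $a_j+c_j$ with $j\in I$ are linearly independent over $\mathbb Z_2$. If $c$ is bad, they lie in a subgroup of order two by Lemma~\ref{close}, so there is at most one of them. If $c$ is a flow, they add up to $\alpha$, so they are either $\alpha$ alone or the pair $\beta,\gamma$. Either way, $I$ contains at most one column with $a_j\not\equiv_\beta c_j$.

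As $d_\beta(a,c)\ge2$, some such column $j$ lies outside $I$, and there $c'_j=c_j\not\equiv_\beta a_j\equiv_\beta b_j$. Thus $c'\not\equiv_\beta b$. Lemma~\ref{close}, applied to the bad rows $c',b$ of the new table, now gives $c'\equiv_\gamma b$.
\end{proof}

\subsection{Optimal tables have no bad rows}

\begin{thm}\label{main}
Every point $x$ satisfying \eqref{lat} and \eqref{ineq} is a sum of $k$ vertices of $P_n$. In particular, $P_n$ is normal for all $n\ge1$.
\end{thm}

\begin{proof}
Suppose not. Then every table has at least two bad rows. Choose an optimal table $T$ and two of its bad rows $a,b$, with $a\neq b$ as tuples if any optimal table allows this. By Lemma~\ref{close}, we can name the non-zero elements of $G$ so that $s(a)=\alpha$ and $a\equiv_\beta b$. By Lemma~\ref{far}, $T$ has a row $c$ with $d_\beta(a,c)=d_\beta(b,c)\ge2$.

Let $c'$ be given by Proposition~\ref{move}. Then $c'$ and $b$ are unequal bad rows of an optimal table, so our choice ensures that $a\ne b$.

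We have $s(b)\equiv_\beta s(a)=\alpha$ and $s(b)\equiv_\gamma s(c')=\alpha$, hence $s(b)=\alpha$. So Proposition~\ref{move} also applies to $T$ with the roles of $a$ and $b$ interchanged, and gives a row $c''$. In every column $j$ we now have
$$b_j\equiv_\gamma c'_j\in\{a_j,c_j\},\qquad a_j\equiv_\gamma c''_j\in\{b_j,c_j\}.$$
Either $c'_j=a_j$, or $c''_j=b_j$, or $c'_j=c_j=c''_j$, and each of these implies $a_j\equiv_\gamma b_j$. Thus $a\equiv_\gamma b$. Together with $a\equiv_\beta b$ this gives $a=b$, a contradiction.
\end{proof}

\begin{rem}[Arbitrary trees, after {\cite[Lemma 5.1]{Mic11}}]\label{trees}
For a general tree, a flow is a labelling of the edges by $G$ with sum $0$ around every inner vertex. The polytope $P$ and the lattice $L$ are defined from the flows as before, with one index $j$ for each edge. A point of $kP\cap L$ restricts, at an inner vertex of degree $n$, to a point of $kP_n\cap L_n$. By Theorem~\ref{main}, this restriction has a table with no bad rows. The tables at two adjacent inner vertices have the same multiset in the column of their common edge. Moving outwards from one inner vertex, we can therefore reorder the rows of each new table so that this column matches. The tables then glue to $k$ flows on the whole tree. Hence $P$ is normal, which means that the variety of the 3-Kimura model is projectively normal for every tree.
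\end{rem}

\begin{rem}[The inequalities of $P_n$]
Let $Q\supseteq P_n$ be the rational polytope of all $y\in\mathbb R^{4n}_{\ge0}$ with $\sum_h y^j_h=1$ for all $j$ and $S_g(y,a)\ge1$ whenever $s(a)\not\equiv_g0$. For a vertex $y$ of $Q$, choose $k\ge1$ so that all coordinates of $ky$ are even integers. Then $ky$ satisfies \eqref{lat} and \eqref{ineq}, so $y\in P_n$ by Theorem~\ref{main}. Thus $Q=P_n$, which is the main theorem of \cite{MRV}. The odd sets indexing the inequalities there are the sets $\{j:a_j\not\equiv_g0\}$.
\end{rem}

\end{document}
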